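\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem*{THEA}{Theorem A}
\newtheorem*{THEB}{Theorem B}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Un}{\mathbf{1}}
\renewcommand{\a}{\alpha}
\def\elaw{\stackrel{d}{=}}

\begin{document}

\title[A short proof of Cram\'er's estimate with power drift]{A short proof of Cram\'er's estimate for stable processes with power drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the exact tail asymptotics, due to Profeta and Simon, for the supremum of a stable L\'evy process minus a power function. When there are positive jumps, the supremum is compared with the largest weighted jump, whose law is explicit. Otherwise, the estimate follows from the exponential martingale and the central limit theorem. No information on creeping or on stable densities is needed. The companion estimates for the fractionally integrated process are also recovered.
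\end{abstract}

\maketitle

\section{Introduction and statement of the results}

Let $L$ be a strictly stable L\'evy process on the line, with index $\a\in(0,2]$ and positivity parameter $\rho=\Pb[L_1>0]$, normalized by
$$\log \E[e^{{\rm i}\lambda L_1}]\;=\;-({\rm i}\lambda)^\a e^{-{\rm i}\pi\a\rho\,{\rm sgn}(\lambda)},\qquad \lambda\in\R.$$
We suppose $\rho>0$ and $(\a,\rho)\neq(1,1)$. There are then two possibilities - see Section 14 in \cite{Sato} and Chapters VII and VIII in \cite{Ber}. Either $L$ has positive jumps, in which case $\a<2$ and the L\'evy measure $\nu$ satisfies
\begin{equation}\label{Levy}
\nu(y,\infty)\;=\;\frac{\Gamma(\a)\sin(\pi\a\rho)}{\pi}\,y^{-\a},\qquad y>0.
\end{equation}
Or it has none, in which case $\a>1$, $\rho=1/\a$ and
\begin{equation}\label{Laplace}
\E[e^{\theta L_t}]\;=\;e^{t\theta^\a},\qquad \theta,t\ge 0.
\end{equation}
For $\gamma>1/\a$, we are interested in the upper tail of
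$$\M\;=\;\sup_{t\ge 0}\,\{L_t-t^\gamma\}.$$
Without positive jumps, the case $\gamma=1$ is an instance of the classical estimate of Cram\'er \cite{BD}, and the Brownian case is covered by the results of H\"usler and Piterbarg \cite{HP} on Gaussian processes. The general answer was found by Profeta and Simon. It is the main theorem of \cite{PS}, and the purpose of this note is to give it a simpler proof.

\begin{THEA}[Profeta and Simon] Let $\gamma\a>1$. The following holds as $x\to\infty$.

\medskip

{\em (a)} In the presence of positive jumps,
$$\Pb[\M\ge x]\;\sim\;\frac{\sin(\pi\a\rho)}{\pi}\,\Gamma(\a-1/\gamma)\,\Gamma(1+1/\gamma)\;x^{\frac1\gamma-\a}.$$

{\em (b)} In the absence of positive jumps,
$$\Pb[\M\ge x]\;\sim\;\sqrt{\frac{\a-1}{\gamma\a-1}}\,\exp\left\{-(\a-1)\,\gamma^{\frac{\a}{\a-1}}\,(\gamma\a-1)^{\frac{1-\gamma\a}{\gamma(\a-1)}}\,x^{\frac{\gamma\a-1}{\gamma(\a-1)}}\right\}.$$
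\end{THEA}

\medskip

In \cite{PS}, part (a) comes from the compensation formula, together with a separate proof that $L$ does not creep over the curve $x+t^\gamma$. Part (b) comes from a family of integral identities for the passage time. Their analysis requires the sharp asymptotics of the stable density, Laplace's method, a fractional moment of $L_1$ and a delicate monotonicity lemma. None of these ingredients appears below. For (a), a single pathwise inequality yields the upper and the lower bound together. For (b), one change of measure makes the passage time asymptotically Gaussian, and the square root in the statement is a Gaussian integral.

The underlying ideas are classical. That a heavy-tailed L\'evy process, when large, is close to a path with one step is shown on compact intervals by Hult and Lindskog \cite{HL}, and the squaring of a probability in Lemma \ref{Jump} is the device of Hoffmann-J\o rgensen \cite{HJ}. After rescaling, (a) also falls under the general theory of bounded stable processes in Section 10.5 of \cite{ST}, which we do not use. Changes of measure for curved boundaries are familiar in sequential analysis - see Siegmund \cite{Sie}. The closest work to our proof of (b) seems to be that of Hammarlid \cite{Ham}, who combines tilting with the asymptotic normality of the passage time for a random walk and a convex barrier. Here the barrier is concave when $\gamma<1$, and the likelihood ratio is then unbounded. This is handled by Lemma \ref{Local}, where self-similarity gives a Gaussian bound on the passage time for all $\gamma>1/\a$ at once.\\

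The second result of \cite{PS} concerns, for $\beta>0$, the fractionally integrated process and its supremum with drift:
$$L^{(\beta)}_t\;=\;\beta\int_0^t(t-s)^{\beta-1}L_s\,ds,\qquad \M^{(\beta)}\;=\;\sup_{t\ge0}\,\{L^{(\beta)}_t-t^{\beta+\gamma}\}.$$
It also admits a short proof, which we give in the last section. The symbol $\asymp$ means that the ratio of the two sides stays between two positive constants for large values of the variable.

\begin{THEB}[Profeta and Simon] Let $\gamma\a>1$. The following holds as $x\to\infty$.

\medskip

{\em (a)} In the presence of positive jumps, $\;\Pb[\M^{(\beta)}\ge x]\,\asymp\, x^{\frac{1-\gamma\a}{\beta+\gamma}}.$

\medskip

{\em (b)} In the absence of positive jumps, $\;\log\Pb[\M^{(\beta)}\ge x]\,\sim\,-c_{\a,\beta,\gamma}\,x^{\frac{\gamma\a-1}{(\a-1)(\beta+\gamma)}},$ where
$$c_{\a,\beta,\gamma}\;=\;(\a-1)\,(\beta+\gamma)^{\frac{\a}{\a-1}}\,(1+\a\beta)^{\frac{\beta+\gamma-1-\a\beta}{(\a-1)(\beta+\gamma)}}\,(\gamma\a-1)^{\frac{1-\gamma\a}{(\a-1)(\beta+\gamma)}}.$$
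\end{THEB}

\medskip

The lower tail problem also treated in \cite{PS} is of a different nature and is not considered here. All the right-hand sides above are continuous in $x$, and $\Pb[\M\ge x]=\lim_{y\uparrow x}\Pb[\M>y]$. It is therefore enough to prove the estimates for $\Pb[\M>x]$, and likewise for $\Pb[\M^{(\beta)}>x]$.

\section{Proof of Theorem A}

\subsection{The case with positive jumps} For a c\`adl\`ag path $w$ with $w_0=0$ and jumps $\Delta w_t=w_t-w_{t-}$, set
$$\|w\|\;=\;\sup_{t\ge0}\frac{|w_t|}{1+t^\gamma},\qquad S(w)\;=\;\sup_{t\ge0}\frac{w_t}{1+t^\gamma},\qquad J(w)\;=\;\sup_{t>0}\frac{\Delta w_t}{1+t^\gamma}\cdot$$
The time change $t\mapsto x^{1/\gamma}t$ and self-similarity give
\begin{equation}\label{ScaleA}
\Pb[\M>x]\;=\;\Pb[S(L)>u],\qquad u\;=\;x^{1-\frac{1}{\gamma\a}}.
\end{equation}
The law of $J(L)$ is explicit. Indeed, by (\ref{Levy}), the number of times $t$ such that $\Delta L_t>u(1+t^\gamma)$ is a Poisson variable with mean $Cu^{-\a}$, where
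$$C\;=\;\frac{\Gamma(\a)\sin(\pi\a\rho)}{\pi}\int_0^\infty\frac{dt}{(1+t^\gamma)^\a}\;=\;\frac{\sin(\pi\a\rho)}{\pi}\,\Gamma(\a-1/\gamma)\,\Gamma(1+1/\gamma).$$
Hence
\begin{equation}\label{Frechet}
\Pb[J(L)>u]\;=\;1-e^{-Cu^{-\a}}\;\sim\;Cu^{-\a}.
\end{equation}
To transfer this to $S(L)$, we need only a rough bound on $\|L\|$. Recall that $\E[\sup_{t\le1}|L_t|^p]<\infty$ for $0<p<\a$ - see Theorems 25.3 and 25.18 in \cite{Sato}. Cutting the time axis at the powers of $2$ and scaling, we get for such $p$
\begin{equation}\label{Rough}
\E[\|L\|^p]\;\le\;\E\Big[\sup_{t\le1}|L_t|^p\Big]\Big(1+\sum_{k\ge0}2^{(k+1)p/\a-k\gamma p}\Big)\;<\;\infty.
\end{equation}

\begin{lemma}\label{Jump}
For every $v>0$,
$$\Pb\big[\,|S(L)-J(L)|>6v\,\big]\;\le\;\Pb\big[\,\|L\|>v\,\big]^2.$$
\end{lemma}

\begin{proof}
With respect to $\|\cdot\|$, the functional $S$ is $1$-Lipschitz and $J$ is $2$-Lipschitz. They agree on every one-step path $w=a\Un_{[s,\infty)}$ with $a\in\R$ and $s>0$, where both equal $\max(a,0)/(1+s^\gamma)$. For every such $w$, therefore,
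\begin{equation}\label{Step}
|S(L)-J(L)|\;\le\;3\,\|L-w\|.
\end{equation}
The stopping time $\tau=\inf\{t\ge0,\ |L_t|>v(1+t^\gamma)\}$ is positive, and it is finite exactly when $\|L\|>v$. If $\tau=\infty$, take $w=0$: the right-hand side of (\ref{Step}) is at most $3v$. If $\tau<\infty$, take $w=\Delta L_\tau\Un_{[\tau,\infty)}$ and set $\widetilde L_t=L_{\tau+t}-L_\tau$. Then $L_t-w_t$ equals $L_t$ for $t<\tau$, and $L_{\tau-}+\widetilde L_{t-\tau}$ for $t\ge\tau$. Since $1+t^\gamma$ increases, this gives $\|L-w\|\le v+\|\widetilde L\|$. The event of the lemma thus forces both $\tau<\infty$ and $\|\widetilde L\|>v$, and we conclude by the strong Markov property.
\end{proof}

Fix $\varepsilon\in(0,1)$. By Lemma \ref{Jump}, Markov's inequality and (\ref{Rough}) with some $p\in(\a/2,\a)$, we have $\Pb[|S(L)-J(L)|>\varepsilon u]=O(u^{-2p})=o(u^{-\a})$. Consequently,
$$\Pb[J(L)>(1+\varepsilon)u]\,-\,o(u^{-\a})\;\le\;\Pb[S(L)>u]\;\le\;\Pb[J(L)>(1-\varepsilon)u]\,+\,o(u^{-\a}).$$
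Using (\ref{Frechet}) and letting $\varepsilon\to0$, we obtain
\begin{equation}\label{TailS}
\Pb[S(L)>u]\;\sim\;Cu^{-\a},
\end{equation}
which is (a) by (\ref{ScaleA}). \qed

\subsection{The case with no positive jumps} We first rescale so that the most likely crossing takes place near time $n$, with slope $1$. For real $n\ge1$, set
$$f(s)\;=\;\a+\frac{s^\gamma-1}{\gamma}\qquad\mbox{and}\qquad T\;=\;\inf\{t\ge0,\ L_t>nf(t/n)\}.$$
We have $nf(t/n)=(\a-1/\gamma)n+bt^\gamma$ with $b=n^{1-\gamma}/\gamma$, and $\sup_{t\ge0}\{L_t-bt^\gamma\}\elaw b^{-1/(\gamma\a-1)}\M$ by self-similarity. Hence $\Pb[T<\infty]=\Pb[\M>x]$ for $x=(\a-1/\gamma)\,n\,b^{1/(\gamma\a-1)}$, that is for
\begin{equation}\label{ScaleB}
n\;=\;\gamma^{\frac{\a}{\a-1}}\left(\frac{x}{\gamma\a-1}\right)^{\frac{\gamma\a-1}{\gamma(\a-1)}}.
\end{equation}
The statement to be proved becomes
\begin{equation}\label{Goal}
e^{(\a-1)n}\,\Pb[T<\infty]\;\longrightarrow\;\sqrt{\frac{\a-1}{\gamma\a-1}},\qquad n\to\infty.
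\end{equation}
Since $f(0)>0$ and there are no positive jumps, we have $T>0$, and $L_T=nf(T/n)$ on $\{T<\infty\}$. We will work with the variable
$$Z\;=\;\sqrt n\,\log(T/n)\;\in\;(-\infty,\infty].$$
The function $r\mapsto e^{-r/\a}f(e^r)=(\a-1/\gamma)e^{-r/\a}+\gamma^{-1}e^{(\gamma-1/\a)r}$ has value $\a$ and derivative $0$ at the origin. Its second derivative is bounded below by a positive constant, because one of the two exponentials is always at least $1$. So there is $c>0$ such that
\begin{equation}\label{Convex}
f(e^r)\;\ge\;e^{r/\a}(\a+cr^2),\qquad r\in\R.
\end{equation}
Our first lemma shows that large values of $|Z|$ do not contribute to (\ref{Goal}).

\begin{lemma}\label{Local}
For every $n\ge1$ and $k\in\Z$,
$$e^{(\a-1)n}\,\E\big[e^{cZ^2};\ k\le Z<k+1\big]\;\le\;e.$$
\end{lemma}

\begin{proof}
Take $\theta=e^{-k/(\a\sqrt n)}$. By (\ref{Laplace}), the process $e^{\theta L_t-\theta^\a t}$ is a positive martingale, so that $\E[e^{\theta L_T-\theta^\a T};\,T<\infty]\le1$. On $\{k\le Z<k+1\}$, set $h=(Z-k)/\sqrt n\in[0,1/\sqrt n]$. Applying (\ref{Convex}) with $r=Z/\sqrt n$, and then $e^{h/\a}\ge1+h/\a$ and $e^h\le1+h+h^2$, we find
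$$\theta L_T-\theta^\a T\;\ge\;e^{h/\a}(\a n+cZ^2)-ne^h\;\ge\;(\a-1)n+cZ^2-nh^2.$$
It remains to note that $nh^2\le1$.
\end{proof}

We next introduce the Esscher transform $\Q$, which has density $e^{L_t-t}$ with respect to $\Pb$ on the $\sigma$-field $\mathcal F_t$ of the past up to time $t$ - see Section 3.3 in \cite{Kyp}. It does not depend on $n$. By optional stopping,
\begin{equation}\label{Esscher}
\Pb[A]\;=\;\E_\Q[e^{T-L_T};\,A]
\end{equation}
for every $A\in\mathcal F_T$ on which $T$ is bounded. Under $\Q$, the process $L$ is a L\'evy process with $\log\E_\Q[e^{\theta L_1}]=(1+\theta)^\a-1$ for $\theta\ge-1$. Thus $X_t=L_t-\a t$ is a centered L\'evy process with variance $\sigma^2t$, where $\sigma^2=\a(\a-1)$.

\begin{lemma}\label{CLT}
Under $\Q$, the variable $Z$ converges in law to $\cN(0,\a/(\a-1))$ as $n\to\infty$.
\end{lemma}

\begin{proof}
This is Anscombe's argument \cite{Ans}. The time $T$ is the first passage time of $X$ above $ng(t/n)$, where $g(s)=f(s)-\a s$. We have $g(1)=0$ and $g'(1)=1-\a<0$, and $g>0$ on $[0,1)$ since $f(0)>0$ and $f(s)\ge\a s^{1/\a}$ by (\ref{Convex}). For small $\delta>0$, we can hence choose $\eta>0$ such that $g\ge\eta$ on $[0,1-\delta]$ and $g(1+\delta)\le-\eta$. Kolmogorov's maximal inequality gives
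$$\Q\big[|T-n|>\delta n\big]\;\le\;\Q\Big[\sup_{t\le2n}|X_t|\ge\eta n\Big]\;\le\;\frac{2\sigma^2}{\eta^2n}\;\longrightarrow\;0,$$
so that $T/n\to1$ in probability. The same inequality, applied to the increments of $X$ after time $(1-\delta)n$, gives
$$\Q\big[|X_T-X_n|>\varepsilon\sqrt n,\ |T-n|\le\delta n\big]\;\le\;8\sigma^2\delta/\varepsilon^2$$
for every $\varepsilon>0$. As $\delta$ is arbitrarily small, $X_T/\sqrt n$ has the same limit in law as $X_n/\sqrt n$, namely $\cN(0,\sigma^2)$. Finally,
$$X_T/\sqrt n\;=\;\sqrt n\,g(T/n)\;=\;(1-\a+o(1))\,Z,$$
where $o(1)\to0$ in probability.
\end{proof}

To conclude, fix an integer $K\ge1$. Uniformly on $\{-K\le Z<K\}$, Taylor's formula yields
$$L_T-T-(\a-1)n\;=\;n\left(\frac{e^{\gamma Z/\sqrt n}-1}{\gamma}-\big(e^{Z/\sqrt n}-1\big)\right)\;=\;\frac{\gamma-1}{2}\,Z^2+O(n^{-1/2}).$$
By (\ref{Esscher}), Lemma \ref{CLT} and the identity $(\gamma-1)+(\a-1)/\a=\gamma-1/\a$, it follows that
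\begin{equation}\label{Window}
e^{(\a-1)n}\,\Pb[-K\le Z<K]\;\longrightarrow\;\sqrt{\frac{\a-1}{2\pi\a}}\int_{-K}^Ke^{-(\gamma-1/\a)z^2/2}\,dz.
\end{equation}
On the other hand, Lemma \ref{Local} shows that for all $n\ge1$,
$$e^{(\a-1)n}\,\Pb\big[T<\infty,\ Z\notin[-K,K)\big]\;\le\;2e\sum_{j\ge K}e^{-cj^2}.$$
As $K\to\infty$, this bound tends to zero and the right-hand side of (\ref{Window}) tends to $\sqrt{(\a-1)/(\gamma\a-1)}$. This proves (\ref{Goal}), and hence (b). \qed

\begin{remark}
(a) For $\gamma\ge1$, Lemma \ref{Local} can be dispensed with. Indeed, (\ref{Esscher}) extends to $A=\{T<\infty\}$ by monotone convergence, and $f(s)-s\ge\a-1$, so that (\ref{Goal}) follows from Lemma \ref{CLT} by bounded convergence.

\medskip

(b) The limit (\ref{Window}) holds for any bounded interval, and this identifies the conditional law of the ruin time $T_x=\inf\{t\ge0,\ L_t>x+t^\gamma\}$. Set $t_x=(x/(\gamma\a-1))^{1/\gamma}$ and let $n$ be given by (\ref{ScaleB}). Then $T_x/t_x\elaw T/n$, so that conditionally on $\{T_x<\infty\}$,
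$$\sqrt n\,\big(T_x/t_x-1\big)\;\stackrel{d}{\longrightarrow}\;\cN\big(0,\a/(\gamma\a-1)\big),\qquad x\to\infty.$$
For Gaussian processes, a limit theorem of this kind is proved in \cite{HP2}.
\end{remark}

\section{Proof of Theorem B}

The process $L^{(\beta)}$ is self-similar with index $H=\beta+1/\a$. Writing $L^{(\beta)}_1=\int_0^1(1-s)^\beta dL_s$ and computing the characteristic function, one sees that $L^{(\beta)}_1\elaw(1+\a\beta)^{-1/\a}L_1$. As in (\ref{ScaleA}),
$$\Pb[\M^{(\beta)}>x]\;=\;\Pb[S_\beta>u],\qquad\mbox{where}\qquad S_\beta\;=\;\sup_{t\ge0}\frac{L^{(\beta)}_t}{1+t^{\beta+\gamma}}\quad\mbox{and}\quad u\;=\;x^{\frac{\gamma\a-1}{\a(\beta+\gamma)}}.$$
In both cases we obtain the lower bound by looking at a single time, as in \cite{PS}. The simplification lies in the upper bounds.

\subsection{The case with positive jumps} Since $L^{(\beta)}_t\le t^\beta\sup_{s\le t}L_s\le(t^\beta+t^{\beta+\gamma})S(L)$, we have
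$$L^{(\beta)}_1/2\;\le\;S_\beta\;\le\;2S(L).$$
By (\ref{TailS}) and the standard estimate $\Pb[L_1>y]\asymp y^{-\a}$ - see Property 1.2.15 in \cite{ST} - we get $\Pb[S_\beta>u]\asymp u^{-\a}$, which is (a). \qed

\subsection{The case with no positive jumps} Set $q=\a/(\a-1)$ and
$$I(y)\;=\;\sup_{\theta\ge0}\{\theta y-\theta^\a\}\;=\;(\a-1)(y/\a)^q,\qquad y>0.$$
The function $\varphi(t)=t^{-H}(1+t^{\beta+\gamma})$ attains its minimum $\varphi_*$ at the point $t_*$ where $t_*^{\beta+\gamma}=(1+\a\beta)/(\gamma\a-1)$, and substitution gives $I((1+\a\beta)^{1/\a}\varphi_*)=c_{\a,\beta,\gamma}$. We have to show that $\log\Pb[S_\beta>u]\sim-c_{\a,\beta,\gamma}\,u^q$.

Looking at time $t_*$, we get $\Pb[S_\beta>u]\ge\Pb[L_1>y]$ with $y=(1+\a\beta)^{1/\a}\varphi_*u$. For $t=(y/\a)^q$,
$$\Pb[L_1>y]\;=\;\Pb[L_t>\a t]\;\ge\;e^{-(\a-1)t-\sqrt t}\;\Q[0<X_t\le\sqrt t]\;=\;e^{-I(y)(1+o(1))}$$
by the central limit theorem. This is the lower bound.

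For the upper bound, fix an integer $N\ge1$. For $0\le j<N$, let $Y_j\ge0$ be the supremum of $L_s-L_{j/N}$ over $s\in[j/N,(j+1)/N]$. These variables are independent, and Doob's $L^2$ inequality for the submartingale $e^{\theta L_s/2}$ gives $\E[e^{\theta Y_j}]\le4e^{\theta^\a/N}$ for all $\theta\ge0$. Since $L_s\le\sum_jY_j\Un_{\{s\ge j/N\}}$ on $[0,1]$, integration yields
$$Y\;:=\;\sup_{t\le1}L^{(\beta)}_t\;\le\;\sum_{j=0}^{N-1}(1-j/N)^\beta\,Y_j.$$
Hence $\E[e^{\theta Y}]\le4^Ne^{b_N\theta^\a}$ with $b_N=N^{-1}\sum_{j=1}^N(j/N)^{\a\beta}$, and Chernoff's bound reads $\Pb[Y>y]\le4^N\exp\{-I(b_N^{-1/\a}y)\}$. Now fix $\lambda>1$ and cut the time axis into the intervals $[\lambda^k,\lambda^{k+1}]$. By self-similarity,
$$\Pb[S_\beta>u]\;\le\;\sum_{k\in\Z}\Pb\big[Y>u\lambda^{-H}\varphi(\lambda^k)\big]\;\le\;4^N\sum_{k\in\Z}\exp\big\{-u^q\,I\big(b_N^{-1/\a}\lambda^{-H}\varphi(\lambda^k)\big)\big\}.$$
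The numbers $\varphi(\lambda^k)$ are at least $\varphi_*$ and grow exponentially in $|k|$. Therefore
$$\limsup_{u\to\infty}\,u^{-q}\log\Pb[S_\beta>u]\;\le\;-I\big(b_N^{-1/\a}\lambda^{-H}\varphi_*\big).$$
Letting $\lambda\to1$ and $N\to\infty$, so that $b_N\to(1+\a\beta)^{-1}$, we obtain (b). \qed

\begin{thebibliography}{99}

\bibitem{Ans} F.~J.~Anscombe. Large-sample theory of sequential estimation. {\em Proc. Cambridge Philos. Soc.} {\bf 48}, 600--607, 1952.

\bibitem{Ber} J.~Bertoin. {\em L\'evy processes.} Cambridge University Press, Cambridge, 1996.

\bibitem{BD} J.~Bertoin and R.~A.~Doney. Cram\'er's estimate for L\'evy processes. {\em Statist. Probab. Lett.} {\bf 21}, 363--365, 1994.

\bibitem{Ham} O.~Hammarlid. Tools to estimate the first passage time to a convex barrier. {\em J. Appl. Probab.} {\bf 42}, 61--81, 2005.

\bibitem{HJ} J.~Hoffmann-J\o rgensen. Sums of independent Banach space valued random variables. {\em Studia Math.} {\bf 52}, 159--186, 1974.

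\bibitem{HL} H.~Hult and F.~Lindskog. Extremal behavior of stochastic integrals driven by regularly varying L\'evy processes. {\em Ann. Probab.} {\bf 35}, 309--339, 2007.

\bibitem{HP} J.~H\"usler and V.~Piterbarg. Extremes of a certain class of Gaussian processes. {\em Stochastic Process. Appl.} {\bf 83}, 257--271, 1999.

\bibitem{HP2} J.~H\"usler and V.~Piterbarg. A limit theorem for the time of ruin in a Gaussian ruin problem. {\em Stochastic Process. Appl.} {\bf 118}, 2014--2021, 2008.

\bibitem{Kyp} A.~E.~Kyprianou. {\em Fluctuations of L\'evy processes with applications.} Second edition. Springer, Heidelberg, 2014.

\bibitem{PS} C.~Profeta and T.~Simon. Cram\'er's estimate for stable processes with power drift. {\em Electron. J. Probab.} {\bf 24}, no.~17, 1--21, 2019. arXiv:1806.00745.

\bibitem{ST} G.~Samorodnitsky and M.~S.~Taqqu. {\em Stable non-Gaussian random processes.} Chapman \& Hall, New York, 1994.

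\bibitem{Sato} K.~Sato. {\em L\'evy processes and infinitely divisible distributions.} Cambridge University Press, Cambridge, 1999.

\bibitem{Sie} D.~Siegmund. Large deviations for boundary crossing probabilities. {\em Ann. Probab.} {\bf 10}, 581--588, 1982.

\end{thebibliography}

\end{document}
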